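\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\sech}{sech}
\title{Forced-Damped Response of Continuous Systems\\ from a Melnikov Analysis without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent A Melnikov analysis predicts the response of a weakly forced and damped mechanical system from a periodic orbit of its conservative limit. The available theory needs the Floquet multipliers of that orbit to be isolated. In a continuous system, they are typically dense in the unit circle or fill it. We prove existence and stability criteria that require neither a spectral gap nor a small amplitude, and that cover both small divisors and radiation. As an application, we prove the phase locking of sine-Gordon breathers predicted by Kaup and Newell and by Lomdahl and Samuelsen. For every frequency $\omega\in(0,1)$ with $1/\omega\notin\mathbb N$, the weakly damped, ac-driven equation has an asymptotically stable breather once the ratio of forcing to damping exceeds an explicit, sharp threshold.
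\end{abstract}

\section{Introduction}
The resonant response of a lightly damped structure is commonly read off from the periodic orbits, or nonlinear normal modes, of its conservative limit. Cenedese and Haller justified this practice for any finite number of degrees of freedom, extending the planar theory \cite{GH}. They showed that an orbit persists at the simple zeros of a Melnikov function \cite{CH1}. They then showed that its stability is decided by the slope of that function, the slope of the backbone curve and one damping rate for each pair of Floquet multipliers \cite{CH2}.

The structures that motivate this theory are continua, and for them its mechanism breaks down. Persistence rests on the implicit function theorem, so the multiplier $+1$ must be isolated. The stability analysis needs a perturbation much smaller than the separation between multipliers. In a bounded structure, however, the multipliers are typically dense in the unit circle, which is the small-divisor problem of \cite{CW,Poschel}. In an unbounded one they fill the circle, and the higher harmonics of the motion radiate. Discretization does not remove the difficulty, as the admissible size of the perturbation shrinks to zero when the mesh is refined.

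Earlier results in infinite dimensions concern other situations. Holmes and Marsden \cite{HM} treat homoclinic orbits to an equilibrium of a beam. Sepulchre and MacKay \cite{SM} continue periodic orbits of oscillator networks when the rest of the spectrum stays away from $+1$. Spectral submanifolds describe damped continua near an equilibrium \cite{KH,BH}. At fixed damping, a priori estimates give periodic solutions \cite{Rothos} without relating them to a conservative orbit. Weak dissipation is also understood for waves that are stationary in a moving or rotating frame \cite{KKS,Bengel}, where higher harmonics are absent.

A classic test case is the sine-Gordon breather, which describes localized oscillations in pendulum chains and long Josephson junctions. Kaup and Newell \cite{KN} predicted in 1978 that a periodic drive can lock a damped breather. Lomdahl and Samuelsen \cite{LS} obtained the threshold for this from an energy balance, and the effect has been studied formally and numerically since \cite{GKS,DS}. We are not aware of a proof that the locked breather exists or is stable. The rigorous perturbation theory is mostly negative, since almost all conservative perturbations destroy the breather family \cite{Denzler,BMW}.

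In this work, we establish the Melnikov method for periodic orbits of continuous systems, with both its existence and its stability parts. The criteria of \cite{CH1,CH2} remain valid under a nonresonance condition, once they are supplemented by a damping rate at infinity. The spectral gap is replaced by a compactness principle: a Floquet mode that decays more slowly than this rate must converge strongly to a mode of the conservative limit. We verify all assumptions for sine-Gordon breathers without any restriction on their amplitude, which proves the prediction of \cite{KN,LS}. We also verify them for a bounded system with small divisors and nonuniform damping.

\section{Setup}
Let $\Omega\subset\R^d$ be open, and let $H=L^2(\Omega)$ with inner product $\langle\cdot,\cdot\rangle$. The stiffness operator $A$ is self-adjoint on $H$ with a positive lower bound. We assume that $V=D(A^{1/2})$ embeds continuously in $L^\infty(\Omega)$, as it does for strings, rods, beams and plates. The state $\bs u=(u,\dot u)$ lies in the energy space $X=V\times H$, with
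\[
\|\bs u\|^2=\langle A^{1/2}u,A^{1/2}u\rangle+\langle\dot u,\dot u\rangle .
\]
Solutions are mild solutions, continuous in $X$, and stability refers to this norm. The equation of motion is
\begin{equation}\label{eq:sys}
\ddot u+Au+f(u)=\e Q,\qquad Q=-\Gamma\dot u+g(x,t,u;\e).
\end{equation}
The function $f$ is smooth with $f(0)=f'(0)=0$, and $f''(0)=0$ if $\Omega$ is unbounded. The damping $\Gamma$ is a bounded operator on $H$. The force $g$ is $T$-periodic in $t$, measurable in $x$ and smooth in $(t,u,\e)$. It is bounded, as is each of its derivatives in these variables, when $u$ is bounded. At $u=0$, the function $g$ and its derivatives in $(t,\e)$ are dominated by square-integrable functions of $x$, and so is $\partial_ug$ at $u=\e=0$.

Let $u_0\in C^\infty(\R;V)$ be a $T$-periodic solution for $\e=0$. We do not require $T$ to be the minimal period of $u_0$ or of $g$, so resonances of any order are included. Near $\bs u_0(0)$, the time-$T$ map $\Phi_\e$ of \eqref{eq:sys} is smooth, with derivatives bounded uniformly in small $\e$. The variational equation is
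\[
L\xi:=\ddot\xi+A\xi+f'(u_0)\xi=0,
\]
and $\Pi=D\Phi_0(\bs u_0(0))$ is its monodromy operator. The symplectic form satisfies
\begin{equation}\label{eq:green}
\sigma(\bs\xi,\bs\zeta)=\langle\xi,\dot\zeta\rangle-\langle\dot\xi,\zeta\rangle,\qquad
\frac{d}{dt}\sigma(\bs\xi,\bs\zeta)=\langle\xi,L\zeta\rangle-\langle L\xi,\zeta\rangle .
\end{equation}
In spectral statements, $X$ is complexified and $\sigma$ is extended bilinearly.

A \emph{load} is an element $p$ of $\cL=L^2(\R/T\mathbb Z;H)$. We write $k[p]\in X$ for the state at time $T$ of the solution of $L\xi=p$ that starts from rest. With $v=(\dot u_0(0),\ddot u_0(0))$, identity \eqref{eq:green} gives
\begin{equation}\label{eq:work}
\sigma(v,k[p])=\int_0^T\langle\dot u_0,p\rangle\,dt,
\end{equation}
which we call the \emph{work} of $p$. The load acting on the conservative orbit is $Q_0=-\Gamma\dot u_0+g(\cdot,t,u_0;0)$.

\section{The Melnikov method without a spectral gap}
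As in \cite{CH1}, the Melnikov function is the work done on the phase-shifted orbit,
\[
M(s)=\int_0^T\big\langle\dot u_0(t+s),\,-\Gamma\dot u_0(t+s)+g(\cdot,t,u_0(t+s);0)\big\rangle\,dt .
\]
The energy balance over one period shows that $T$-periodic solutions of \eqref{eq:sys} can converge to $u_0(\cdot+s)$ in $X$ as $\e\downarrow0$ only if $M(s)=0$. For the converse, we make four assumptions. The first says that the period varies along the backbone curve.
\begin{enumerate}[label=(A.\arabic*)]
\item There is a solution of $L\xi=0$ in $C^\infty(\R;V)$ whose initial state $b$ satisfies $\sigma(v,b)=1$ and $\Pi b=b-av$ with $a\neq0$.
\end{enumerate}
For a family of orbits with period $T(h)$ at energy $h$, the vector $b$ is the $h$-derivative of the initial state and $a=T'(h)$. We split $X=\cT\oplus\cN$, where $\cT=\mathrm{span}(v,b)$ is the tangent space and the normal space $\cN$ is its $\sigma$-orthogonal complement. Both are invariant under $\Pi$. We set $U=\Pi|_\cN$ and write $k_\cN[p]$ for the normal component of $k[p]$. The second assumption is linear stability of the conservative orbit.
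\begin{enumerate}[label=(A.\arabic*),start=2]
\item $U$ is unitary for an equivalent inner product $(\cdot,\cdot)$ on $\cN$ whose norm $|\cdot|$ is such that $|y|^2-\|y\|^2$ is a compact quadratic form. The eigenvalues of $U$, if any, are simple.
\end{enumerate}
The spectrum of $U$ may be the whole unit circle.

Next, we define the \emph{damping rate at infinity} $C_\infty$. It is the supremum of the numbers $c$ for which there is an $N\in\mathbb N$ such that
\begin{equation}\label{eq:Cinf}
\liminf_{n\to\infty}\Big(\frac{2}{NT}\int_0^{NT}\langle\Gamma\dot\xi_n,\dot\xi_n\rangle\,dt-c\,\|\bs\xi_n(0)\|^2\Big)\ge0
\end{equation}
whenever $\ddot\xi_n+A\xi_n=0$ and $\bs\xi_n(0)\rightharpoonup0$ weakly. It measures the damping of short or distant waves of the linear structure, and it does not involve the orbit. The third assumption is a form of the geometric control condition of \cite{BLR}.
\begin{enumerate}[label=(A.\arabic*),start=3]
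\item $C_\infty>0$.
\end{enumerate}
The last assumption replaces the isolation of the multiplier $+1$.
\begin{enumerate}[label=(A.\arabic*),start=4]
\item One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item \emph{Small divisors.} For each load $p\in C^\infty(\R/T\mathbb Z;H)$, the equation $Lw=p$ has a solution $w\in C^\infty(\R;V)$ with $\bs w(T)-\bs w(0)\in\cT$.
\item \emph{Radiation.} $\Gamma=\gamma I$, and there is a weight $\rho(x)\ge1$ with $\rho\dot u_0,\rho\ddot u_0,\rho Q_0\in\cL$ such that
\begin{equation}\label{eq:lap}
\|(\lambda-U)^{-1}k_\cN[p]\|\le C(|\lambda|-1)^{-1/2}\|\rho p\|_\cL
\end{equation}
for all loads $p$ and all $\lambda$ near $1$ with $|\lambda|>1$. In addition, as $\lambda\downarrow1$, the solutions of $L\xi=0$ with initial state $(\lambda-U)^{-1}k_\cN[Q_0]$ stay uniformly bounded on $\Omega\times[0,T]$ and converge almost everywhere.
\end{enumerate}
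\end{enumerate}
Case (a) is a Diophantine-type condition that tolerates any loss of time derivatives. Case (b) is a limiting absorption principle.

\begin{theorem}[\textbf{Persistence}]\label{thm:exist}
Assume \textup{(A.1)--(A.4)}, $M(0)=0$ and $M'(0)\ne0$. For every small $\e>0$, system \eqref{eq:sys} has a $T$-periodic solution $u_\e$ with
\[
\sup_{x,t}|u_\e-u_0|=O(\e),\qquad \sup_t\|\bs u_\e-\bs u_0\|=O(\sqrt\e).
\]
In case \textup{(a)}, the second bound improves to $O(\e)$.
\end{theorem}
We prove this theorem in the Appendix. The exponent $1/2$ allows for a radiation tail of amplitude $\e$ and length $1/\e$.

\section{Stability of the perturbed solutions}
We keep the hypotheses of Theorem \ref{thm:exist} and denote the monodromy operator of $u_\e$ by $P_\e$. For two solutions of the variational equation, set
\[
d(\bs\xi(0),\bs\zeta(0))=\frac1T\int_0^T\big(\langle\xi,\Gamma\dot\zeta\rangle-\langle\Gamma\dot\xi,\zeta\rangle\big)\,dt,
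\]
and extend $d$ bilinearly.

Let $\mu$ be an eigenvalue of $U$ with eigenvector $y_\mu$, $|y_\mu|=1$. The nonzero functional $\sigma(\cdot,\bar y_\mu)$ is a left eigenvector for $\mu$. Since $\mu$ is simple, on $\cN$ it is a multiple of $(\cdot,y_\mu)$, and so $\sigma(y_\mu,\bar y_\mu)\neq0$. In particular, $y_\mu$ cannot be real, and \emph{$+1$ is not an eigenvalue of $U$}. We define the damping rates
\[
C_\cT=d(v,b),\qquad C_\mu=\frac{d(y_\mu,\bar y_\mu)}{\sigma(y_\mu,\bar y_\mu)} .
\]
These real numbers are the volume contractions of \cite{CH2}, written for system \eqref{eq:sys}.

\subsection{Conditions for instability}
\begin{theorem}[\textbf{Instability}]\label{thm:unst}
The solution $u_\e$ is unstable for all small $\e>0$ in each of the following cases:
\begin{enumerate}[label=\textit{(\roman*)},nosep]
\item $aM'(0)<0$;
\item $aM'(0)>0$ and $C_\cT<0$;
\item $C_\mu<0$ for some eigenvalue $\mu$ of $U$.
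\end{enumerate}
\end{theorem}

\subsection{Conditions for asymptotic stability}
\begin{theorem}[\textbf{Asymptotic stability}]\label{thm:stab}
Let $aM'(0)>0$, and let $C_*$ be the infimum of $C_\cT$, $C_\infty$ and all the $C_\mu$. The spectral radius of $P_\e$ satisfies
\begin{equation}\label{eq:radius}
r(P_\e)\le1-\tfrac12\e TC_*+o(\e),
\end{equation}
with equality if $C_*<C_\infty$. If $C_\cT$ and all the $C_\mu$ are positive, then $C_*>0$ and $u_\e$ is exponentially asymptotically stable for all small $\e>0$.
\end{theorem}
Both theorems are proved in the Appendix. Together, they decide stability unless one of the rates vanishes.

\begin{remark}
Formula \eqref{eq:radius} has the structure of Lebeau's formula \cite{Lebeau} for the linear damped wave equation, in which the decay rate is the smaller of a spectral and a high-frequency quantity.
\end{remark}

\subsection{Determining the damping rates}
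The next result shows that only finitely many modes can threaten stability.
\begin{proposition}\label{prop:rates}
For each $c<C_\infty$, only finitely many $C_\mu$ are smaller than $c$. If $\Gamma=\gamma I$, then $C_\cT=C_\mu=C_\infty=\gamma$.
\end{proposition}

\section{Examples}
\subsection{Phase-locked breathers of the sine-Gordon equation}
On the real line, consider
\begin{equation}\label{eq:sg}
u_{tt}-u_{xx}+\sin u=\e\big(F\cos\omega t-\gamma u_t-f_1(u)\big),
\end{equation}
with $\gamma>0$ and $F\ge0$. The smooth function $f_1$, with $f_1(0)=f_1'(0)=0$, is an arbitrary imperfection of the restoring force. The classical problem has $f_1=0$. For $\e=0$ and $0<\omega<1$, the breather
\[
B(x,t)=4\arctan\Big(\frac\beta\omega\,\frac{\sin\omega t}{\cosh\beta x}\Big),\qquad\beta=\sqrt{1-\omega^2},
\]
is a solution of period $T=2\pi/\omega$ and energy $16\beta$. Its amplitude ranges over $(0,2\pi)$.

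If $1/\omega\notin\mathbb N$, the implicit function theorem gives a unique small, spatially uniform, $T$-periodic solution $u_\infty(t)=\e F\beta^{-2}\cos\omega t+O(\e^2)$ of \eqref{eq:sg}. This is the background on which a locked breather sits. With the complete elliptic integrals $\mathsf K$ and $\mathsf E$ of modulus $\beta$, the threshold of Lomdahl and Samuelsen \cite{LS} is
\[
F_c=\frac{2\gamma\beta^2\arcsin\beta}{\mathsf K(\beta)-\mathsf E(\beta)} .
\]

\begin{theorem}\label{thm:sg}
Let $\omega\in(0,1)$ with $1/\omega\notin\mathbb N$, and let $X=H^1(\R)\times L^2(\R)$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item Let $F>F_c$ and $s_\pm=\mp\omega^{-1}\arccos(F_c/F)$. For all small $\e>0$, equation \eqref{eq:sg} has two $T$-periodic solutions $u_\e^\pm$, even in $x$, with $\bs u^\pm_\e-\bs u_\infty\in X$ and
\[
\sup_{x,t}|u_\e^\pm(x,t)-B(x,t+s_\pm)|=O(\e).
\]
\item The solution $u_\e^-$ is unstable, and $u^+_\e$ is asymptotically stable up to translations. Precisely, let $0<\gamma'<\gamma$ and let $\e$ be small. Any solution whose initial state differs from that of $u_\e^+$ by a sufficiently small element of $X$ stays close to $u^+_\e$, and its distance in $X$ from a fixed spatial translate of $u_\e^+$ is $O(e^{-\e\gamma't/2})$.
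\item Let $F<F_c$. There is $\delta>0$ such that, for all small $\e>0$, no $T$-periodic solution has $\bs u(0)-\bs u_\infty(0)$ within distance $\delta$ in $X$ of a space-time translate of $B$.
\end{enumerate}
\end{theorem}
The perturbations in \textit{(ii)} need no symmetry and no spatial decay beyond finite energy. The threshold does not depend on $f_1$. Forcing and damping thus sustain the breather against imperfections that destroy the breather family in the conservative setting \cite{Denzler,BMW}.

\subsection{Small divisors in a bounded system}
Now consider the same medium on an interval with free ends,
\begin{equation}\label{eq:rod}
u_{tt}-u_{xx}+\sin u=\e\big(F(x)\cos\omega t-\gamma(x)u_t\big),\qquad u_x(0,t)=u_x(\ell,t)=0 .
\end{equation}
Here $F$ and $\gamma\ge0$ are bounded functions with means $\bar F$ and $\bar\gamma>0$. The damping may act on an arbitrarily small part of the interval. For $\omega\in(0,1)$, let $u_0(t)$ be the pendulum oscillation of minimal period $T=2\pi/\omega$ with $u_0(0)=0$ and $\dot u_0(0)=2\sqrt m$, where $0<m<1$. The forcing and the damping couple this uniform mode to all the others. Its multipliers are dense in the unit circle when $T/\ell$ is irrational.

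\begin{theorem}\label{thm:rod}
Fix $\omega\in(0,1)$. For almost every $\ell<\pi/\sqrt m$, the following holds. If
\[
|\bar F|\int_0^T\dot u_0\cos\omega t\,dt>\bar\gamma\int_0^T\dot u_0^2\,dt,
\]
then for all small $\e>0$ problem \eqref{eq:rod} has two $T$-periodic solutions that are $O(\e)$-close in $X$ to time shifts of $u_0$. One is exponentially asymptotically stable and the other is unstable.
\end{theorem}

\section{Conclusion}
We have shown that the energy balance along a conservative orbit predicts the forced-damped response of a continuous system, even though the multiplier $+1$ lies in the essential spectrum. Stability is decided by the same quantities as in finite dimensions, together with a damping rate of the linear structure. For the sine-Gordon equation, this establishes the locked breather, its threshold and its asymptotic stability.

Three cases are not covered. At the frequencies $\omega=1/2,1/3,\dots$, a harmonic of the breather meets the edge of the continuous spectrum. Kelvin--Voigt damping is an unbounded operator and falls outside our setup. Finally, (A.2) and (A.4a) are the kind of information that KAM theory provides for small-amplitude modes of strings \cite{Poschel}, but we have not verified them for those modes.

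\appendix
\section{Proofs of the main results}
Throughout, $O(\cdot)$ and $o(\cdot)$ refer to $\e\downarrow0$. The derivatives $f''$, $g_u$ and $g_\e$ are evaluated at $u=u_0$ and $\e=0$. The functions $f'(u_0)$, $f''$ and $g_u$ are bounded in $L^2(\Omega)\cap L^\infty(\Omega)$, uniformly in $t$.

Since $V\subset L^\infty$, an orthonormal basis $e_j$ of $V$ satisfies $\sum_j|e_j(x)|^2\le C$ almost everywhere. Multiplication by a function in $L^2(\Omega)$ is therefore a Hilbert--Schmidt operator from $V$ to $H$, with norm controlled by the $L^2$ norm. By Duhamel's formula, square-integrable coefficients thus contribute compact terms to the solution operators below.

\begin{lemma}\label{lem:corr}
There are $T$-periodic functions $w_\e$ with the following properties.
\begin{enumerate}[label=\textit{(\roman*)},nosep]
\item $\sup_t\|\bs w_\e\|=O(\e^{-1/2})$. The $w_\e$ are uniformly bounded and converge almost everywhere to a function $w_0$.
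\item The load $p_1=(g_u-f''w_0)\dot u_0-\Gamma\ddot u_0$ has work $M'(0)$.
\item For $u=u_0+\e w_\e$, the residual $\e Q-\ddot u-Au-f(u)$ equals $\e^2p_2+o(\e^2)$ in $\cL$, where $p_2$ has zero work.
\end{enumerate}
In case \textup{(a)}, $w_\e=w_0$, the functions $w_0,p_1,p_2$ are smooth in time, and the remainder in \textit{(iii)} is $O(\e^3)$.
\end{lemma}
\begin{proof}
We first find $w_\e$ satisfying \textit{(i)} such that
\begin{equation}\label{eq:r}
r_\e:=\e^{-1}(Q_0-Lw_\e)-\Gamma\dot w_\e\quad\text{converges in }\cL\text{ to some }r_0 .
\end{equation}
In case (a), solve $Lw=Q_0$ with $\bs w(T)-\bs w(0)\in\cT$. By \eqref{eq:green} and $M(0)=0$, this difference is a multiple of $v$. Adding a multiple of the solution through $b$ removes it. The same argument gives a smooth periodic solution for every smooth load of zero work.

In case (b), \eqref{eq:work} gives $k[Q_0]=k_\cN[Q_0]+ac_0v$ for some $c_0\in\R$. Let $\alpha=\e\gamma/2$, $\lambda=e^{\alpha T}$ and $y=(\lambda-U)^{-1}k_\cN[Q_0]$. The solution of $LW=Q_0$ with initial state $y+c_0b$ has the state $\lambda y+c_0b$ at time $T$. On $[0,T]$, the function $w=e^{-\alpha t}W$ satisfies \textit{(i)} by (A.4b), and
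\[
Lw+\e\gamma\dot w=e^{-\alpha t}Q_0-\alpha^2w .
\]
This gives \eqref{eq:r}, because $\alpha^2w=O(\e^{3/2})$ in $\cL$. Moreover, $\bs w(T)-\bs w(0)=-\alpha Tc_0b+O(\e^2)$. Let $\xi$ solve $L\xi=0$ with this difference as its state at time $T$, and let the smooth function $\vartheta(t)$ equal $0$ near $0$ and $1$ near $T$. Then $w_\e=w-\vartheta\xi$ extends periodically. Since $\bs\xi/\e$ converges in $X$, it still satisfies \textit{(i)} and \eqref{eq:r}.

For \textit{(ii)}, differentiating $L\dot u_0=0$ gives $L\ddot u_0=-f''\dot u_0^2$. By \eqref{eq:r}, $Lw_\e\to Q_0$ in $\cL$. Hence, by \eqref{eq:green} and dominated convergence,
\[
-\int_0^T\langle\dot u_0,f''w_0\dot u_0\rangle\,dt=\lim\int_0^T\langle L\ddot u_0,w_\e\rangle\,dt=\int_0^T\langle\ddot u_0,Q_0\rangle\,dt .
\]
Adding the work of $g_u\dot u_0-\Gamma\ddot u_0$ gives $M'(0)$.

For \textit{(iii)}, Taylor's formula and the uniform bound on $w_\e$ show that the residual is
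\[
\e^2\big(r_\e+g_uw_\e+g_\e-\tfrac12f''w_\e^2\big)+O\big(\e^3(1+\|w_\e\|_\cL)\big).
\]
The bracket converges in $\cL$ to a load $p_2$. Now replace $w_\e$ by $w_\e+s\dot u_0$. This preserves \textit{(i)} and \eqref{eq:r}, hence also \textit{(ii)}, and it adds $sp_1+\frac12s^2L\ddot u_0$ to $p_2$. The work of $L\ddot u_0$ vanishes by \eqref{eq:green}. The work of $p_2$ therefore changes by $sM'(0)$, and a suitable $s$ makes it zero.
\end{proof}

Let $z_\e^0=\bs u_0(0)+\e\bs w_\e(0)$. Call a family of states $z$ \emph{admissible} if $z-z^0_\e$ is $O(\e^2)$ in case (a), or $o(\e)$ in case (b).

\begin{lemma}\label{lem:mono}
For admissible $z$, we have $P:=D\Phi_\e(z)=\Pi+\e K_\e$, where $K_\e$ converges in norm to the operator $K$ defined by
\begin{equation}\label{eq:K}
K\bs\xi(0)=k\big[(g_u-f''w_0)\xi-\Gamma\dot\xi\,\big]\qquad\text{for }L\xi=0 .
\end{equation}
Moreover, $K_\e v=k[p]+O(\e)$, where $p=p_1$ in case \textup{(a)} and $\|\rho p\|_\cL=O(1)$ in case \textup{(b)}. Finally, for $y,y'\in X$,
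\begin{equation}\label{eq:diss}
\sigma(Py,Py')=\sigma(y,y')-\e T\,d(y,y')+o(\e).
\end{equation}
\end{lemma}
\begin{proof}
By Gronwall's inequality, the solution starting at $z$ differs from $u_0+\e w_\e$ on $[0,T]$ by $o(\e)$ in $X$, and hence uniformly. The equation linearized along it has the form $L\xi=\e(c_\e\xi-\Gamma\dot\xi)$, where $c_\e=g_u-f''w_\e+o(1)$ uniformly. In case (a), the error in $c_\e$ is $O(\e)$. Since $f''w_\e\to f''w_0$ in $\cL$, Duhamel's formula gives \eqref{eq:K}. It also gives the claim on $K_\e v$, with $p=c_\e\dot u_0-\gamma\ddot u_0$ in case (b). Formula \eqref{eq:diss} follows from \eqref{eq:green}, in which the terms containing $c_\e$ cancel.
\end{proof}

\subsection{Compactness of slowly decaying modes}
With respect to $\cT\oplus\cN$, write
\[
P=\begin{pmatrix}J_\e&\e K_{\cT\cN}\\ \e K_{\cN\cT}&U_\e\end{pmatrix},\qquad U_\e=U+\e K_\cN+o(\e),
\]
where $K_\cN$ is the normal block of $K$. The blocks $K_{\cT\cN}$ and $K_{\cN\cT}$ of $K_\e$ have finite rank and converge in norm. Fix a real number $c<C_\infty$. The next two lemmas use only (A.2), the expansion \eqref{eq:K}, and the fact that $\Pi|_\cT$ has no eigenvalue other than $1$.

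\begin{lemma}\label{lem:compact}
Along a sequence $\e\to0$, let $\lambda_\e\to\mu$ with $|\lambda_\e|\ge1-\e Tc/2$, and let $y_\e\rightharpoonup y$ in $\cN$. If the vectors $\e^{-1}(\lambda_\e-U_\e)y_\e$ lie in a compact set, then $y_\e\to y$ strongly and $Uy=\mu y$.
\end{lemma}
\begin{proof}
Passing to the weak limit gives $Uy=\mu y$. If $y\ne0$, then, as $U$ is unitary,
\[
(\lambda_\e-\mu)(y_\e,y)=((\lambda_\e-U)y_\e,y)=O(\e),
\]
so $\lambda_\e-\mu=O(\e)$. Hence $y_\e-y$ satisfies the hypotheses too, and we may assume $y=0$.

Choose $c'>c$ and $N$ such that \eqref{eq:Cinf} holds for $c'$. We have $U_\e^N=U^N+\e G+o(\e)$, with $G=\sum_{j=0}^{N-1}U^{N-1-j}K_\cN U^j$. For $y'\in\cN$, let $\ddot\xi+A\xi=0$ with $\bs\xi(0)=y'$, and let $\ddot\zeta+A\zeta=-\Gamma\dot\xi$ with $\bs\zeta(0)=0$. Up to compact operators applied to $y'$, we have $U^Ny'=\bs\xi(NT)$ and $Gy'=\bs\zeta(NT)$. For real $y'$, the energy product of these two states is $-\int_0^{NT}\langle\Gamma\dot\xi,\dot\xi\rangle\,dt$. Applying (A.2) and \eqref{eq:Cinf} to real and imaginary parts, we obtain
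\begin{equation}\label{eq:ess}
2\operatorname{Re}(Gy_n,U^Ny_n)\le-NTc'|y_n|^2+o(1)\qquad\text{whenever }y_n\rightharpoonup0 .
\end{equation}
Thus $|U_\e^Ny_\e|^2\le(1-\e NTc')|y_\e|^2+o(\e)$.

On the other hand, $U_\e^Ny_\e=\lambda_\e^Ny_\e+\e y'_\e$ with $y'_\e$ in a compact set, so $(y_\e,y'_\e)\to0$. Therefore $|U_\e^Ny_\e|^2\ge(1-\e NTc)|y_\e|^2+o(\e)$. Since $c<c'$, the two inequalities force $y_\e\to0$.
\end{proof}

\subsection{Location of the Floquet multipliers}
Let $D_\e=\{\lambda:|\lambda-1|<\delta,\ |\lambda|>1-\e Tc/2\}$, and set
\[
R(\lambda)=(\lambda-U_\e)^{-1},\qquad E(\lambda)=\e^2K_{\cT\cN}R(\lambda)K_{\cN\cT},\qquad\Delta(\lambda)=\det(\lambda-J_\e-E(\lambda)).
\]
For an eigenvalue $\mu$ of $U$, let $c_\mu=(K_\cN y_\mu,y_\mu)$. Then $\sigma(Ky_\mu,\bar y_\mu)=c_\mu\sigma(y_\mu,\bar y_\mu)$. Applying \eqref{eq:diss} to $y_\mu$ and $\bar y_\mu$ gives
\begin{equation}\label{eq:cmu}
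2\operatorname{Re}(\bar\mu c_\mu)=-TC_\mu .
\end{equation}

\begin{lemma}\label{lem:loc}
\begin{enumerate}[label=\textit{(\roman*)}]
\item If $\delta$ is small, then $\|R(\lambda)\|=O(1/\e)$ on $D_\e$. The spectrum of $P$ in $D_\e$ consists of the zeros of $\Delta$, with their multiplicities. As $\e\to0$ and $\lambda\to1$ in $D_\e$, we have $E(\lambda)=o(\e)$.
\item Let $\lambda_\e\to\mu\ne1$ with $|\lambda_\e|\ge1-\e Tc/2$. If $\lambda_\e-P$ maps some unit vectors to vectors of size $o(\e)$, then $\mu$ is an eigenvalue of $U$ and $\lambda_\e=\mu+\e c_\mu+o(\e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} We claim that, for some $\delta>0$, we have $|(\lambda-U_\e)y|\ge\delta\e|y|$ on $D_\e$ for all $\e<\delta$. Otherwise, Lemma \ref{lem:compact} yields a unit vector fixed by $U$, and there is none. So $D_\e$ contains no boundary point of the spectrum of $U_\e$. It is connected and, for small $\e$, contains the resolvent point $1+\delta/2$. Hence it lies in the resolvent set, and the bound on $R$ follows.

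The matrix $\lambda-J_\e-E(\lambda)$ is the Schur complement of $\lambda-U_\e$ in $\lambda-P$, which gives the second claim. For $y\in\cT$, the vectors $\e R(\lambda)K_{\cN\cT}y$ are bounded, and their weak limits as $\lambda\to1$ are fixed by $U$. They therefore tend weakly to zero, and $E(\lambda)=o(\e)$.

\textit{(ii)} Since $\mu\neq1$, the tangential components of the unit vectors are $O(\e)$. Their normal components then satisfy $(\lambda_\e-U_\e)y_\e=o(\e)$. By Lemma \ref{lem:compact}, they converge along subsequences to nonzero multiples of $y_\mu$. Taking the inner product of the equation with $y_\mu$ gives the expansion.
\end{proof}

\begin{lemma}\label{lem:tan}
As $\e\to0$ and $\lambda\to1$ in $D_\e$,
\begin{equation}\label{eq:rough}
\Delta(\lambda)=(\lambda-1)^2+\e aM'(0)+o(\e).
\end{equation}
If, moreover, $\lambda-1=O(\sqrt\e)$, then
\begin{equation}\label{eq:fine}
\Delta(\lambda)=\det(\lambda-J_\e)+o(\e^{3/2}).
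\end{equation}
Finally, $\det J_\e=1-\e TC_\cT+o(\e)$.
\end{lemma}
\begin{proof}
The $b$-component of $Kv=k[p_1]$ is the work of $p_1$. In the basis $(v,b)$, we thus have
\[
J_\e=\begin{pmatrix}1+O(\e)&-a+O(\e)\\ \e M'(0)+o(\e)&1+O(\e)\end{pmatrix}.
\]
Together with $E=o(\e)$, this gives \eqref{eq:rough}. The last claim follows from \eqref{eq:diss}, since $\sigma(Pv,Pb)=\det J_\e+O(\e^2)$.

If $\lambda-1=O(\sqrt\e)$, only the upper right entry of $\lambda-J_\e$ is larger than $O(\sqrt\e)$. For \eqref{eq:fine}, it therefore suffices to show that $E(\lambda)v=o(\e^{3/2})$.

Choose $\lambda'=\lambda+O(\e)$ with $|\lambda'|\ge1+\e$, and let $y=(\lambda'-U)^{-1}k_\cN[p]$, with $p$ from Lemma \ref{lem:mono}. We claim that $y=O(\e^{-1/2})$. In case (b), this is \eqref{eq:lap}. In case (a), assumption (A.4a) gives $k_\cN[p_1]=(1-U)y_0$ for some $y_0\in\cN$, and so
\[
y=y_0+(1-\lambda')(\lambda'-U)^{-1}y_0=O(\e^{-1/2}).
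\]
It follows that $K_{\cN\cT}v=(\lambda-U_\e)y+O(\sqrt\e)$. By Lemma \ref{lem:loc}, the vectors $\sqrt\e R(\lambda)K_{\cN\cT}v$ are then bounded. Their weak limits are fixed by $U$ and hence vanish. Applying $\e^{3/2}K_{\cT\cN}$ gives $E(\lambda)v=o(\e^{3/2})$.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Lemma \ref{lem:corr} and Duhamel's formula,
\[
\Phi_\e(z^0_\e)-z^0_\e=\e^2k[p_2]+o(\e^2).
\]
Since $p_2$ has zero work, $k[p_2]$ lies in $\R v\oplus\cN$. This space is the closure of the range of $1-\Pi$, because $a\ne0$ and $U$ is unitary without fixed vectors. We can thus choose $z'_\e$ with $(1-\Pi)z'_\e\to k[p_2]$, letting its norm grow so slowly that $\e z'_\e\to0$. The state $z=z^0_\e+\e^2z'_\e$ then satisfies $\Phi_\e(z)-z=o(\e^2)$. In case (a), we take for $z'_\e$ the initial state of a periodic solution of $Lw=p_2$, and the defect is $O(\e^3)$. In both cases $z$ is admissible.

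Take $0<c<C_\infty$, so that $1\in D_\e$. By \eqref{eq:rough}, $\Delta(1)=\e aM'(0)+o(\e)$, so the Schur complement at $\lambda=1$ has an inverse of norm $O(1/\e)$. As $\e R(1)=O(1)$, the block inversion formula gives $\|(1-P)^{-1}\|=O(1/\e)$ for $P=D\Phi_\e(z)$.

The second derivatives of $\Phi_\e$ are bounded. Hence, for a small fixed $\eta>0$, the map
\[
z'\mapsto z'+(1-P)^{-1}\big(\Phi_\e(z')-z'\big)
\]
has Lipschitz constant at most $1/2$ on the ball of radius $\eta\e$ about $z$. It moves $z$ by $o(\e)$, and by $O(\e^2)$ in case (a). It therefore has a fixed point, which is an admissible fixed point of $\Phi_\e$. The stated estimates follow from Lemma \ref{lem:corr}\textit{(i)}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rates}]
Eigenvectors for distinct eigenvalues are orthogonal, so any infinite sequence of the $y_\mu$ tends weakly to zero. By \eqref{eq:cmu}, the left side of \eqref{eq:ess} at $y_\mu$ equals $-NTC_\mu$. This proves the first claim. If $\Gamma=\gamma I$, then $d=\gamma\sigma$. Moreover, for $\ddot\xi+A\xi=0$ we have $2\langle\dot\xi,\dot\xi\rangle=\|\bs\xi\|^2+\frac d{dt}\langle\xi,\dot\xi\rangle$, and averaging over long times gives $C_\infty=\gamma$.
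\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:unst} and \ref{thm:stab}]
A fixed point of a $C^2$ map of a Banach space is exponentially stable if the derivative has spectral radius less than one. It is unstable if that radius exceeds one \cite[Theorem 5.1.5]{Henry}. We apply the preceding lemmas to $P=P_\e$, with $0<c<C_\infty$.

\emph{Multipliers near $+1$.} If $aM'(0)<0$, then by \eqref{eq:rough} the real function $\Delta$ changes sign on $[1,1+C\sqrt\e]$ for large $C$. This proves Theorem \ref{thm:unst}\textit{(i)}.

If $aM'(0)>0$, then $J_\e$ has complex conjugate eigenvalues $\lambda_\pm$. Their distance is of exact order $\sqrt\e$, and $|\lambda_\pm|^2=1-\e TC_\cT+o(\e)$. By \eqref{eq:rough}, zeros of $\Delta$ that tend to $1$ do so at the rate $O(\sqrt\e)$. By \eqref{eq:fine}, they lie within $o(\e)$ of $\lambda_\pm$. Conversely, let $C_\cT<c$. For small $\eta>0$, the disc $|\lambda-\lambda_+|\le\eta\e$ lies in $D_\e$, and it contains a zero of $\Delta$ by \eqref{eq:fine} and Rouch\'e's theorem. So there is a multiplier of modulus $1-\e TC_\cT/2+o(\e)$.

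\emph{Multipliers near an eigenvalue $\mu$.} Let $C_\mu<c$ and $\lambda_*=\mu+\e c_\mu$. By \eqref{eq:cmu}, for small $\eta>0$ the disc $|\lambda-\lambda_*|\le\eta\e$ lies in the region $|\lambda|\ge1-\e Tc/2$. Suppose that it contains no spectrum, along some sequence $\e\to0$. By Lemma \ref{lem:loc}\textit{(ii)}, the resolvent of $P$ is $O(1/\e)$ on its boundary. By the maximum principle, the same holds at $\lambda_*$.

However, the normal component of $(K-c_\mu)y_\mu$ is orthogonal to $y_\mu$, so this vector lies in the closure of the range of $\mu-\Pi$. Choose $z'_\e$ with $(\mu-\Pi)z'_\e\to(K-c_\mu)y_\mu$ and $\e z'_\e\to0$. Then $(\lambda_*-P)(y_\mu+\e z'_\e)=o(\e)$, a contradiction. So the spectrum contains a point of modulus $1-\e TC_\mu/2+o(\e)$.

These two constructions prove Theorem \ref{thm:unst}\textit{(ii)} and \textit{(iii)}. When $C_*<C_\infty$, they also prove the reverse of inequality \eqref{eq:radius}.

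\emph{Upper bound.} Let $aM'(0)>0$, and let $\lambda_\e$ be a point of the spectrum of largest modulus. It is an approximate eigenvalue. Suppose that $|\lambda_\e|>1-\e Tc/2$ along a sequence on which $\lambda_\e$ converges. If the limit is $1$, we have shown that $|\lambda_\e|=1-\e TC_\cT/2+o(\e)$. If the limit is $\mu\neq1$, then Lemma \ref{lem:loc}\textit{(ii)} and \eqref{eq:cmu} give $|\lambda_\e|=1-\e TC_\mu/2+o(\e)$. Since $c$ can be taken arbitrarily close to $C_\infty$, this proves \eqref{eq:radius}. If all rates are positive, then $C_*>0$ by Proposition \ref{prop:rates}.
\end{proof}

\subsection{The variational equation of the breather}
Here $A=1-\partial_x^2$, $f(u)=\sin u-u$ and $L=\Box+\cos B$, where $\Box=\partial_t^2-\partial_x^2$. The functions $B_t$, $\partial_\beta B$, $B_x$ and $xB_t+tB_x$ solve $L\xi=0$. Up to constant factors, their initial states are
\begin{equation}\label{eq:four}
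\begin{gathered}
(\sech\beta x,0),\qquad(0,(1-\beta x\tanh\beta x)\sech\beta x),\\
(0,\tanh\beta x\sech\beta x),\qquad(x\sech\beta x,0).
\end{gathered}
\end{equation}
The first two are even and the last two are odd. Each pair spans a plane on which $\sigma$ is nondegenerate and $\Pi$ is unipotent. In this subsection, $\cN$ is the $\sigma$-orthogonal complement of all four states.

The radiation modes of $L$ are classical and underlie \cite{Denzler,BMW}, and B\"acklund transformations are used for the stability of the conservative breather in \cite{MP}. We encode this structure in a single Darboux-type operator, which we verify directly.

Set $\rho=(1+x^2)^{1/2}$. We call a state $y$ \emph{localized} if $\rho y\in X$, and a linear functional \emph{localized} if it is bounded for the norm $\|\rho^{-1}y\|$. By the weighted energy estimate, wave equations with bounded potentials preserve both notions over bounded times.

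\begin{lemma}\label{lem:darboux}
There is an isomorphism $\bs D:H^3\times H^2\to\cN$ that conjugates the time-$T$ map of $\Box\varphi+\varphi=0$ to $U$. Both $\bs D$ and its inverse are bounded in the corresponding norms with weights $\rho^{\pm1}$ and preserve Schwartz functions. Assumption \textup{(A.2)} holds, and $U$ has no eigenvalues.
\end{lemma}
\begin{proof}
Let $Z=\cosh^2\beta x$, $S=(\beta/\omega)^2\sin^2\omega t$, $\psi=\log(Z+S)$ and $Y=S/(Z+S)$. Then $Y=\sin^2(B/4)$, and $\cV:=\cos B-1=-8Y(1-Y)$. From $Z_x^2=4\beta^2Z(Z-1)$ and $S_t^2=4S(\beta^2-\omega^2S)$, one computes
\begin{equation}\label{eq:ids}
\begin{gathered}
\Box\psi=\tfrac12\cV,\qquad Y_x=-Y\psi_x,\qquad Y_t=(1-Y)\psi_t,\\
(1-Y)\psi_t^2+Y\psi_x^2=-\tfrac12\cV(\beta^2-Y).
\end{gathered}
\end{equation}
Define
\[
\cD=\partial_x^2-\psi_x\partial_x-\psi_t\partial_t+\beta^2-2Y .
\]
If $\Box\varphi+\varphi=0$, then
\begin{align*}
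L\cD\varphi={}&(\cV-2\Box\psi)\varphi_{xx}+(4Y_x-\Box\psi_x-\cV\psi_x)\varphi_x-(4Y_t+\Box\psi_t+\cV\psi_t)\varphi_t\\
&+\big(2\psi_{tt}-2\Box Y+\cV(\beta^2-2Y)\big)\varphi .
\end{align*}
The first three coefficients vanish by the first line of \eqref{eq:ids}. That line also gives $\psi_{tt}-\Box Y=Y\Box\psi+(1-Y)\psi_t^2+Y\psi_x^2$, so the fourth vanishes by the second line. Hence $L\cD\varphi=0$.

At $t=0$ and $t=T$, the state of $\cD\varphi$ is $\bs D\bs\varphi=(D_1\varphi,D_2\varphi_t)$, where
\[
D_1=\cosh\beta x\circ(\partial_x^2+2\beta^2\sech^2\beta x)\circ\sech\beta x,\qquad D_2=\cosh\beta x\circ\partial_x^2\circ\sech\beta x .
\]
Thus $\bs D$ intertwines the two time-$T$ maps. The middle factor of $D_1$ annihilates $\tanh\beta x$ and $1-\beta x\tanh\beta x$, and that of $D_2$ annihilates $1$ and $x$. So neither $D_j$ has a square-integrable kernel. Comparison with \eqref{eq:four} shows that the range of $\bs D$ lies in $\cN$.

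Conversely, let $(\eta_1,\eta_2)\in\cN$. Variation of constants solves $D_j\varphi=\eta_j$ by
\[
\varphi(x)=\cosh\beta x\int_x^{\infty}G_j(x,x')\sech\beta x'\,\eta_j(x')\,dx',
\]
where $G_j$ is built from the two null solutions and $|G_j|+|\partial_xG_j|\le C(1+|x-x'|)$. The conditions defining $\cN$ allow us to replace the limit $+\infty$ by $-\infty$, and we do so for $x<0$. The resulting kernel and its $x$-derivative are $O((1+|x-x'|)e^{-\beta|x-x'|})$. Higher derivatives of $\varphi$ are obtained from the equation. This proves the mapping properties.

Finally, define $|\bs D\bs\varphi|=\|(\beta^2-\partial_x^2)\bs\varphi\|$. The free flow preserves this norm and has no eigenvectors. As $x\to\pm\infty$, the operators $D_j$ tend to $(\partial_x\mp\beta)^2$. Hence, for $n=0,1$, the differential operator
\[
D_j^*(1-\partial_x^2)^nD_j-(1-\partial_x^2)^n(\beta^2-\partial_x^2)^2
\]
has order less than $2n+4$ and coefficients that vanish at infinity. It defines a compact form on $H^{n+2}$, as (A.2) requires.
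\end{proof}

\begin{lemma}\label{lem:sglap}
Let $1/\omega\notin\mathbb N$, let $y\in\cN$ be a localized state and let $\Lambda$ be a localized functional. Write $R_0(\lambda)=(\lambda-U)^{-1}$. Then the following hold, with constants in \textit{(i)} and \textit{(ii)} that depend only on the weighted norms of $y$ and $\Lambda$.
\begin{enumerate}[label=\textit{(\roman*)},nosep]
\item The spectral measure of $U$ associated with $\Lambda$ and $y$ has a H\"older density of exponent $1/2$ near $+1$.
\item $\|R_0(\lambda)y\|+\|\Lambda R_0(\lambda)\|\le C(|\lambda|-1)^{-1/2}$ for $\lambda$ near $1$ with $|\lambda|>1$.
\item If $y$ is Schwartz, the solutions of $L\xi=0$ with initial state $R_0(\lambda)y$ are uniformly bounded on $\R\times[0,T]$ and converge pointwise as $\lambda\downarrow1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:darboux} and the Fourier transform, $U$ is equivalent to multiplication by $\exp(\pm iT\sqrt{1+q^2})$ on two copies of $L^2(\R,dq)$. Localized states and functionals are represented by functions in $H^1(\R,dq)$.

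Since $T\notin2\pi\mathbb Z$, the preimage of a small arc about $+1$ stays away from $q=0$. It consists of disjoint intervals $I$ of comparable length. On them, the first derivative of the phase is bounded away from zero, and its first two derivatives are bounded. For two representatives $h_1$ and $h_2$, the spectral density on the arc therefore has $H^1$ norm at most
\[
C\sum_I\|h_1\|_{H^1(I)}\|h_2\|_{H^1(I)}\le C\|h_1\|_{H^1}\|h_2\|_{H^1}.
\]
This gives \textit{(i)}. With $h_1=h_2$ it also gives \textit{(ii)}, because $\int|\lambda-e^{i\theta}|^{-2}d\theta=O((|\lambda|-1)^{-1})$.

For \textit{(iii)}, let $\varphi$ be the free solution with initial state $\bs D^{-1}y$, and write $\lambda=e^{\alpha T}$. The solution in question is $\cD\sum_{n\ge0}\lambda^{-n-1}\varphi(t+nT)$. Take a smooth $\vartheta(t)$ equal to $0$ for $t\le-T$ and to $1$ for $t\ge0$. The function $p=(\Box+1)(\vartheta\varphi)$ is Schwartz and compactly supported in time. Let $\hat p(s)=\int e^{-st}p\,dt$. Expanding in a Fourier series in $t$ gives
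\[
\sum_{n\in\mathbb Z}e^{-\alpha(t+nT)}(\vartheta\varphi)(t+nT)=\frac1T\sum_{j\in\mathbb Z}e^{ij\omega t}\,\frac{e^{-\kappa_j|x|}}{2\kappa_j}*\hat p(\alpha+ij\omega),
\]
where $\kappa_j^2=1+(\alpha+ij\omega)^2$ and $\operatorname{Re}\kappa_j>0$. Since $j\omega\ne\pm1$, the $\kappa_j$ stay away from zero, and they converge as $\alpha\downarrow0$. The Schwartz seminorms of $\hat p(\alpha+ij\omega)$ decay rapidly in $j$. So the right side and all its derivatives are uniformly bounded and converge pointwise. For $0\le t\le T$, the left side is $e^{-\alpha t}\sum_{n\ge0}\lambda^{-n}\varphi(t+nT)$ plus the single term $n=-1$. As $\cD$ has bounded coefficients, \textit{(iii)} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sg}}
\emph{Step 1: the Melnikov function.} The difference $\tilde u=u-u_\infty$ solves \eqref{eq:sys} with $\Gamma=\gamma I$ and
\[
g=\e^{-1}\big(\sin\tilde u+\sin u_\infty-\sin(\tilde u+u_\infty)\big)+f_1(u_\infty)-f_1(\tilde u+u_\infty).
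\]
This function is smooth and vanishes at $\tilde u=0$. At $\e=0$ it equals $F\beta^{-2}(1-\cos\tilde u)\cos\omega t-f_1(\tilde u)$, so it meets the requirements of Section 2.

The term $f_1$ does no work over a period. Let $I(t)=\int B\,dx$. Integrating the sine-Gordon equation in $x$ gives $\int\sin B\,dx=-I''$, and hence $\int B_t(1-\cos B)\,dx=I'+I'''$. Since $1-\omega^2=\beta^2$, the work of the drive is $F\int_0^TI'(t+s)\cos\omega t\,dt$. Direct integration gives
\[
I'(t)=\frac{4\pi\omega\cos\omega t}{\sqrt{1-\beta^2\cos^2\omega t}},\qquad\int_0^TI'(t)\cos\omega t\,dt=\frac{16\pi(\mathsf K-\mathsf E)}{\beta^2}.
\]
The action $\int_0^T\!\int B_t^2\,dx\,dt$ vanishes as $\beta\to0$, and its derivative with respect to the energy $16\beta$ is $T$. It therefore equals $32\pi\arcsin\beta$. Thus
\[
M(s)=32\pi\gamma\arcsin\beta\,\Big(\frac F{F_c}\cos\omega s-1\Big).
\]
For a solution as in \textit{(iii)}, the energy balance reads $0=M(s)+O(\delta+\e)$. This is impossible for small $\delta$ and $\e$ if $F<F_c$, which proves \textit{(iii)}. If $F>F_c$, then $M(s_\pm)=0$ and $\pm M'(s_\pm)>0$.

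\emph{Step 2: even perturbations.} We move the phase $s_\pm$ into the drive and work with even functions, that is, on $\Omega=(0,\infty)$ with a Neumann condition. Assumption (A.1) holds with $b$ the initial state of $\partial_\beta B/16$ and with $a=\pi\beta/(8\omega^3)>0$. Lemma \ref{lem:darboux} gives (A.2), and Proposition \ref{prop:rates} gives (A.3). Since $\|\rho k_\cN[p]\|\le C\|\rho p\|_\cL$ and $k_\cN[Q_0]$ is Schwartz, Lemma \ref{lem:sglap} gives (A.4b). Theorems \ref{thm:exist}, \ref{thm:unst} and \ref{thm:stab} now yield \textit{(i)} and the instability of $u_\e^-$. They also bound the spectral radius of $u_\e^+$ on even states by $1-\e T\gamma/2+o(\e)$.

\emph{Step 3: odd perturbations.} In this step, $\cT$ and $\cN$ denote the odd parts of the tangent and normal spaces. Let $\alpha=\e\gamma/2$ and $\lambda_0=e^{\alpha T}$. The substitution $\xi=e^{-\alpha t}W$ conjugates the monodromy operator of $u^+_\e$ to $\lambda_0^{-1}\tilde P$, where $\tilde P$ is the symplectic monodromy operator of
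\[
\Box W+\big(\cos u_\e^++\e f_1'(u_\e^+)-\alpha^2\big)W=0 .
\]
As in Lemma \ref{lem:mono}, $\tilde P$ has the expansion \eqref{eq:K} with $\Gamma=0$, so $K$ is compact. We apply Lemma \ref{lem:loc} and its notation to $\tilde P$, with $C_\infty=0$ and any $c\in(-\gamma,0)$. Then $\lambda_0\in D_\e$. The potential is $\cos B+O(\e)$ uniformly, and $\cT$ consists of Schwartz functions. By Duhamel's formula, the columns of $K_{\cN\cT}$ and the rows of $K_{\cT\cN}$ are therefore localized, uniformly in $\e$.

We first show that $\lambda_0$ is an eigenvalue. Fix $\e$. The symmetric difference quotients of $u^+_\e$ in $x$ are odd and $T$-periodic. They solve linear equations whose potentials converge uniformly to that of the variational equation. After the substitution, they give eigenvectors for $\lambda_0$ of operators that converge in norm to $\tilde P$. Their tangential components are pairings with Schwartz functions and stay bounded. Since $\lambda_0-U_\e$ is invertible, so do their normal components. Hence $\partial_x\bs u_\e^+\in X$, and it gives an eigenvector of $\tilde P$ for $\lambda_0$.

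We next claim that, as $\e\to0$ and $\lambda\to1$ in $D_\e$,
\begin{equation}\label{eq:lip}
E(\lambda)-E(\lambda_0)=o(\e)\,|\lambda-\lambda_0| .
\end{equation}
By the resolvent identity, we must show that $\e\Lambda R(\lambda)R(\lambda_0)y\to0$ for uniformly localized $\Lambda$ and $y$. By Lemma \ref{lem:sglap}\textit{(ii)}, $\sqrt\e R_0(\lambda_0)y$ and $\sqrt\e\Lambda R_0(\lambda)$ are bounded. They tend weakly to zero because $U$ has no fixed vector. Now
\[
R-R_0=\e R\,(K_\cN+o(1))R_0=R_0(K_\cN+o(1))\,\e R,
\]
where $K_\cN$ is compact and $\e R$ is bounded. We may therefore replace both factors $R$ by $R_0$, with an error $o(1)$.

It remains to integrate $\e(\lambda-e^{i\theta})^{-1}(\lambda_0-e^{i\theta})^{-1}$ against the measure of Lemma \ref{lem:sglap}\textit{(i)}. The part away from $\theta=0$ contributes $O(\e)$. So does a constant density, since the integral over the whole circle is $2\pi\e/(\lambda\lambda_0)$. The remaining density is $O(|\theta|^{1/2})$, and by the Cauchy--Schwarz inequality it contributes $O(\e^{1/2}|\log\e|^{1/2})$. This proves \eqref{eq:lip}.

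The matrix $J_\e+E(\lambda_0)$ has the eigenvalue $\lambda_0$. Its determinant is $1+o(\e)$, because $\tilde P$ is symplectic and $E(\lambda_0)=o(\e)$. With \eqref{eq:lip}, we obtain
\[
\Delta(\lambda)=(\lambda-\lambda_0)\big(\lambda-\lambda_0^{-1}+o(\e)\big).
\]
All zeros of $\Delta$ in $D_\e$ tend to $1$, since $\Delta=(\lambda-1)^2+O(\e)$ there. As $|\lambda|>1$ on $D_\e$, the only zero is the simple one at $\lambda_0$. Since $U$ has no eigenvalues, Lemma \ref{lem:loc}\textit{(ii)} excludes any other approximate eigenvalue, and hence any other spectrum, of modulus greater than $1+\e T|c|/2$.

\emph{Step 4: nonlinear stability.} Choose $|c|<\gamma-\gamma'$. By Steps 2 and 3, the monodromy operator $P_\e$ of $u_\e^+$ on $X$ has the simple eigenvalue $1$. Its spectral radius on the complementary invariant subspace is less than $e^{-\e\gamma'T/2}$, and we renorm that subspace so that the same bound holds for the operator norm.

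The translates of $u^+_\e$ form a $C^1$ curve of fixed points of $\Phi_\e$, tangent to the eigenvector. Write a nearby state as the translate by $x_0$ plus a vector $y$ in the complementary subspace. In these $C^1$ coordinates, $\Phi_\e$ has the form
\[
(x_0,y)\mapsto\big(x_0+O(\|y\|),\ P_\e y+o(\|y\|)\big)\qquad\text{as }(x_0,y)\to0 .
\]
For small initial data, $y$ therefore contracts by the factor $e^{-\e\gamma'T/2}$ in each period, while $x_0$ stays small and converges at the same rate. This proves \textit{(ii)}.\qed

\subsection{Proof of Theorem \ref{thm:rod}}
Here $\cT$ consists of the constant states. Assumption (A.1) holds with $a>0$, since the period of a pendulum increases with its energy. On $\cN$, the variational equation splits along the modes $\cos q_jx$, with $q_j=j\pi/\ell>\sqrt m$, into the Lam\'e equations
\begin{equation}\label{eq:lame}
\ddot\xi+(q^2+\cos u_0)\xi=0 .
\end{equation}
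Put $r_q=q^2-\dot u_0^2/4>0$ and $\nu_q^2=q^2(q^2-m)(q^2+1-m)$. The pendulum equation gives
\[
(q^2+\cos u_0)r_q^2+\tfrac12r_q\ddot r_q-\tfrac14\dot r_q^2=\nu_q^2,
\]
so the functions $\sqrt{r_q}\exp(\pm i\nu_q\int dt/r_q)$ solve \eqref{eq:lame}. The multipliers are $e^{\pm i\theta(q)}$, where $\theta(q)=\nu_q\int_0^Tdt/r_q$. This function is analytic, with $\theta(q)=qT+O(1/q)$ and $\theta'(q)\to T$. The monodromy matrix preserves the form
\[
\frac{\nu_q^2}{(q^2-m)^2}\,\xi^2+\dot\xi^2=\big(q^2+1+O(q^{-2})\big)\xi^2+\dot\xi^2 .
\]
Summing these forms gives the norm required in (A.2). The functions $\theta(q_j)+\theta(q_{j'})$, and $\theta(q_j)-\theta(q_{j'})$ for $j\ne j'$, are analytic and nonconstant in $\ell$. The eigenvalues of $U$ are therefore simple for all but countably many $\ell$.

On a compact range of $\ell$, the inequality $|1-e^{i\theta(q_j)}|<j^{-2}$ holds on a set of measure $O(j^{-2})$. By the Borel--Cantelli lemma, for almost every $\ell$ there is $\eta>0$ with $|1-e^{i\theta(q_j)}|\ge\eta j^{-2}$ for all $j$. The periodic response of the $j$th mode to a load $p_j$ is then bounded, in each Sobolev norm in time, by a power of $j$ times the same norm of $p_j$.

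To remove this loss, let $\Theta=-\partial_t^2-\cos u_0$. The response equals $\sum_{i<n}q_j^{-2i-2}\Theta^ip_j$ plus the response to $q_j^{-2n}\Theta^np_j$. Taking $n$ large, we bound each Sobolev norm of the response by $Cq_j^{-2}$ times a higher Sobolev norm of $p_j$. Summation over $j$ gives (A.4a).

The rates are $C_\cT=\bar\gamma$ and $C_j=\frac2\ell\int_0^\ell\gamma\cos^2q_jx\,dx>0$, with $C_j\to\bar\gamma$. In \eqref{eq:Cinf}, we may replace the frequencies $(1+q_j^2)^{1/2}$ by $q_j$, since this changes the free flow by a compact operator. The modes are then orthogonal over every time interval of length $2\ell$. Up to $O(1/N)$, the time average in \eqref{eq:Cinf} is thus the sum of the modal parts of $\|\bs\xi_n(0)\|^2$ weighted by $C_j$. Hence $C_\infty\ge\bar\gamma>0$.

Finally,
\[
M(s)=\ell\Big(\bar F\cos\omega s\int_0^T\dot u_0\cos\omega t\,dt-\bar\gamma\int_0^T\dot u_0^2\,dt\Big)
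\]
has two simple zeros with opposite slopes. Theorems \ref{thm:exist}, \ref{thm:unst} and \ref{thm:stab} give the result.\qed

\end{document}
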